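\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}

\begin{document}

\title{Positive mass theorems for smooth metric measure spaces and for the fractional Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almaraz, de Lima and Wang attached a mass to asymptotically Schwarzschild smooth metric measure spaces with parameter $-1<m<1$ and conjectured that it satisfies a positive mass theorem. We show that this mass is a geometric invariant under the natural decay condition of order $\tau>(n+m-1)/2$, and we settle their conjecture. For every $m>0$ the positive mass theorem holds, with rigidity, in all dimensions and with no spin assumption. For every $-1<m<0$ it is false. We also prove that the constant term in the Green's function of the fractional Yamabe problem on a Poincar\'e--Einstein manifold is nevertheless non-negative for all $0<\gamma<1$, and vanishes only for hyperbolic space, as conjectured by Kim, Musso and Wei.
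\end{abstract}

\section{Introduction}

The ADM mass \cite{ADM} of an asymptotically flat manifold has two basic properties. It does not depend on the chart at infinity, by the work of Bartnik \cite{Ba} and Chru\'sciel \cite{Ch}, and it is non-negative when the scalar curvature is, by the work of Schoen and Yau \cite{SY1}, Witten \cite{Wi} and, in arbitrary dimension, Brendle and Wang \cite{BW1}. Both properties were extended to manifolds modelled on a half-space by Almaraz, Barbosa and de Lima \cite{ABL}. Versions for weighted manifolds without boundary, in which the weight tends to a constant, are found in \cite{BO,CZ,LLS}.

Motivated by the fractional Yamabe problem, Almaraz, de Lima and Wang \cite{ALW} introduced a mass for weights which vanish or blow up on the boundary. The aim of this paper is to determine when their mass has the two properties above.

By a \emph{smooth metric measure space} (SMMS) we mean a triple $(M,g,v^mdvol_g)$, where $(M,g)$ is a connected Riemannian manifold of dimension $n+1\geq3$ with boundary $\Sigma$, and $v\geq0$ satisfies $v^{-1}(0)=\Sigma$ and $dv\ne0$ on $\Sigma$. Both $g$ and $v$ are smooth up to $\Sigma$. We assume $m>-1$ and set
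$$N=n+m>1.$$
Except in Section \ref{sec:green}, we also assume $m\neq0$, since $m=0$ is the setting of \cite{ABL}. The weighted scalar curvature is
$$
R=R_g-2m\,\frac{\Delta_gv}{v}+m(1-m)\,\frac{|\nabla v|^2-1}{v^2}.
$$
We write $x=(x',y)\in\R^n\times[0,\infty)=\R^{n+1}_+$ and call $(\R^{n+1}_+,\delta,y^mdx)$ the \emph{model}. The notation $f=O'(|x|^{-\tau})$ means $|f|+|x||\partial f|\leq C|x|^{-\tau}$.

\begin{definition}
A SMMS is \emph{asymptotically flat of order $\tau$} if the complement of a compact set has a chart onto $\{x\in\R^{n+1}_+:|x|>1\}$ in which
$$
g=\delta+e,\qquad v=(1+\omega)y,\qquad e,\ \omega=O'(|x|^{-\tau}).
$$
It is \emph{admissible} if in addition $\tau>(N-1)/2$, $\int_M|R|v^mdvol_g<\infty$, and $|\nabla v|=1$ on $\Sigma$.
\end{definition}

For $m<1$ the last condition follows from the integrability of $R$, because $v^{m-2}$ is not integrable near any point of $\Sigma$. For $m\geq1$ it is a normalization; for integer $m$ it says that $g+v^2g_{\mathbb S^m}$ has no cone angle.

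Greek indices will run from $1$ to $n$, and repeated indices are summed. The mass of \cite{ALW} is $\m=\lim_{r\to\infty}\m(r)$, where
\begin{equation}\label{eq:mass}
\m(r)=\lim_{s\to0^+}\Big\{\int_{|x|=r,\,y>s}\mathbb U_i\frac{x_i}{r}\,y^md\sigma+\int_{|x|=r,\,y=s}e_{\alpha y}\frac{x_\alpha}{r}\,y^md\overline\sigma\Big\}
\end{equation}
and $\mathbb U_i=\partial_je_{ij}-\partial_ie_{jj}+my^{-1}e_{iy}-2my^{-1}\partial_i(y\omega)$. The SMMS is \emph{asymptotically Schwarzschild} if, for some $a\in\R$ and $0<\epsilon<1$,
$$
e=a|x|^{1-N}\delta+O'(|x|^{\epsilon-N}),\qquad \omega=\tfrac a2|x|^{1-N}+O'(|x|^{\epsilon-N}).
$$
The main result of \cite{ALW}, Theorem 1.1 there, gives the existence and invariance of $\m$ for such spaces when $m<1$, under an extra condition on the error term if $m<0$. The asymptotically flat case is left open in \cite[Remark 1.6]{ALW}, because of the negative powers of $v$ in $R$. Our first result covers it. Put $\sigma_{n,m}=\int_{|x|=1,\,y>0}y^md\sigma$.

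\begin{theorem}\label{thm:inv}
\begin{enumerate}
\item[(a)] The mass of an admissible SMMS exists, is finite, and is the same in all charts of order greater than $(N-1)/2$.
\item[(b)] Every asymptotically Schwarzschild SMMS, admissible or not, has $\m=N(N-1)a\,\sigma_{n,m}$, and $a$ does not depend on the chart.
\item[(c)] For $m>0$, the model has a chart of order $(N-1)/2$ in which $\m\ne0$.
\end{enumerate}
\end{theorem}

Conjecture 1.3 of \cite{ALW} predicts that $\m\geq0$, with equality only for the model, for asymptotically Schwarzschild spaces with $-1<m<1$ whose curvature $R$ is non-negative and integrable. It also imposes the boundary conditions
\begin{equation}\label{eq:bc}
\liminf_{s\to0^+}s^m\mathcal H\geq0\ \text{ locally uniformly},\qquad\limsup_{s\to0^+}\int_{v=s}|\mathcal H|s^md\sigma_g<\infty,
\end{equation}
where $\mathcal H=-\dv(\nabla v/|\nabla v|)+m(1-|\nabla v|)/v$ is the modified weighted mean curvature of $\{v=s\}$. Conjecture 1.5 of \cite{ALW} is the resulting rigidity of the model under compactly supported deformations. The answer to both depends on the sign of $m$.

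\begin{theorem}\label{thm:pos}
Let $m>0$, and let $(M,g,v^mdvol_g)$ be admissible with $R\geq0$. Then
\begin{equation}\label{eq:main}
\m\ \geq\ \inf_{u-1\in C_c^\infty(M)}\int_M\Big(4|\nabla u|^2+\Big(R+m\frac{(|\nabla v|-1)^2}{v^2}\Big)u^2\Big)v^mdvol_g\ \geq\ 0 .
\end{equation}
Moreover, $\m=0$ if and only if there is a diffeomorphism $M\to\R^{n+1}_+$ carrying $(g,v)$ to $(\delta,y)$.
\end{theorem}

Functions in $C_c^\infty(M)$ need not vanish on $\Sigma$. Theorem \ref{thm:pos} contains both conjectures for $0<m<1$, and it does not require \eqref{eq:bc}.

\begin{theorem}\label{thm:neg}
Let $-1<m<0$ and $n\geq2$. There are admissible SMMS structures on $\R^{n+1}_+$, with $g$ conformal to $\delta$, which satisfy $R\geq0$ and \eqref{eq:bc} and are of either of the following types:
\begin{enumerate}
\item[(a)] $(g,v)=(\delta,y)$ outside a compact subset of $\{y>0\}$, and $R\not\equiv0$;
\item[(b)] $(g,v)$ is asymptotically Schwarzschild, and $\m$ is any prescribed negative number.
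\end{enumerate}
\end{theorem}

We now turn to the fractional Yamabe problem of order $2\gamma$, for which $m=1-2\gamma$. Let $(X^{n+1},g_+)$ be a connected conformally compact Einstein manifold, with geodesic compactification $\overline g=\rho^2g_+$, and let $G_p$ be the Green's function with pole at $p\in\partial X$ (see Section \ref{sec:green}). Kim, Musso and Wei \cite[Conjecture 1.6]{KMW} conjectured that, if $n=2$ or $\partial X$ is locally conformally flat, then
\begin{equation}\label{eq:exp}
G_p=d_{\overline g}(\cdot,p)^{2\gamma-n}+A+o(1),
\end{equation}
where $A\geq0$, with equality only if $\overline X$ is conformal to a ball. Mayer and Ndiaye \cite{MN} obtained the expansion for $\gamma\neq1/2$, with the boundary metric chosen flat near $p$. By \cite[Theorem 1.2]{ALW}, $A$ is a positive multiple of the mass of a SMMS with $R=0$. Theorem \ref{thm:neg} shows that for $\gamma>1/2$ there is no general positive mass theorem from which to deduce the sign of $A$. The Einstein equation, however, gives the sign directly.

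\begin{theorem}\label{thm:green}
Let $0<\gamma<1$, let $G_p$ be a positive Green's function, and let $q_t$ be the point at $\overline g$-distance $t$ from $p$ on the normal geodesic. If $(X,g_+)$ is hyperbolic space, then $G_p(q_t)=t^{2\gamma-n}$ for small $t$. Otherwise
$$\liminf_{t\to0}\big(G_p(q_t)-t^{2\gamma-n}\big)>0.$$
In particular, whenever \eqref{eq:exp} holds, $A\geq0$, with equality if and only if $(X,g_+)$ is hyperbolic space.
\end{theorem}

Conformal flatness of $\partial X$ is not assumed here. The equality case is the one predicted in \cite{KMW}, since a simply connected, conformally flat $X$ is hyperbolic space.

\begin{remark}[On the proof of Theorem \ref{thm:pos}]
For non-integer $m$ there is no warped product to which the classical theorem applies. Following Lohkamp \cite{Lo}, we reduce to compactly supported deformations. We then place many copies of the deformation along a large sphere in $\R^{n+1}$, and use $h=m/v$ in Gromov's expression $R_g+h^2-2|\nabla h|$ from the theory of $\mu$-bubbles \cite{Gr}. A conformal change, similar to that of \cite{LLS}, produces initial data which contradict the spacetime positive energy theorem. For $n\leq6$ that theorem is due to Schoen and Yau \cite{SY2} and Eichmair \cite{Ei}. For $n\geq7$ we rely on the recent preprints of Brendle and Wang \cite{BW1,BW2}; see also \cite{HKLZ}.
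\end{remark}

\begin{remark}[On work related to Theorem \ref{thm:green}]
The proof is a kernel comparison in the manner of Cheeger and Yau \cite{CY}. The behavior of distance functions near $\partial X$ was exploited in \cite{DJ,LQS}, and more recently in \cite{MWYZ}. Wang and Zhou \cite{WZ} compared fractional Yamabe constants with relative volumes. A sentence commented out in the source file of \cite{ALW} mentions that Wang and Zhou announced a proof of the Kim--Musso--Wei conjecture. We have not seen such a proof, and \cite{ALW} treats the conjecture as open; we claim no priority over that announcement.
\end{remark}

Section \ref{sec:smms} collects preliminary facts, and Theorem \ref{thm:inv} is proved in Section \ref{sec:inv}. Sections \ref{sec:compact} and \ref{sec:pos} contain the proof of Theorem \ref{thm:pos}. Theorems \ref{thm:neg} and \ref{thm:green} are proved in Sections \ref{sec:neg} and \ref{sec:green}. A curvature computation is deferred to the Appendix.

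\section{Smooth metric measure spaces}\label{sec:smms}

Set $\Delta_m=\Delta_\delta+my^{-1}\partial_y$. For an asymptotically flat SMMS, we denote by $M_r$ the compact region bounded by $\{|x|=r\}$, and by $\Omega_L$ the compact region bounded by the side and the top of the cylinder $\{|x'|\leq L,\ 0\leq y\leq L\}$. We fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\chi_\lambda(x)=\chi(|x|/\lambda)$, extended by $1$ to the rest of $M$. Riemannian volume elements are omitted from integrals.

It is convenient to replace $\mathbb U$ by the vector field $V_0=V_0(e,\omega)$ with components
\begin{align*}
V_0^\alpha&=\partial_\beta e_{\alpha\beta}-\partial_\alpha(e_{\beta\beta}+e_{yy}+2m\omega),\\
V_0^y&=2\partial_\alpha e_{\alpha y}-\partial_y(e_{\alpha\alpha}+2m\omega)+my^{-1}(e_{yy}-2\omega).
\end{align*}
The difference $y^m(\mathbb U-V_0)=\partial_y(y^me_{\alpha y})\partial_\alpha-\partial_\alpha(y^me_{\alpha y})\partial_y$ is divergence free. Its flux through $\{|x|=r,\ y>s\}$ equals $-s^m\int_{|x|=r,\,y=s}e_{\alpha y}x_\alpha/|x'|\,d\overline\sigma$, which cancels the second integral in \eqref{eq:mass} up to $O(s^{m+2})$. Hence
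\begin{equation}\label{eq:flux}
\m(r)=\int_{|x|=r}\langle V_0,x/r\rangle\,y^md\sigma .
\end{equation}
The integral converges for all $m>-1$, since $yV_0^y$ is bounded.

The next proposition, proved in the Appendix, removes the singular quadratic terms from $R$. In the end of $M$ we set
$$\theta=(1+\omega)|\nabla y|_g-1,$$
so that $|\nabla v|=1+\theta$ on $\Sigma$.

\begin{proposition}\label{prop:div}
Suppose that the SMMS is asymptotically flat of order $\tau>0$ and that $|\nabla v|=1$ on $\Sigma$. For large $|x|$ there are a vector field $V$ and a function $Q$, smooth up to $\Sigma$ and locally determined by $(g,v)$, such that
\begin{equation}\label{eq:div}
R\,v^mdvol_g=\big(\partial_i(y^mV^i)+y^mQ\big)\,dx .
\end{equation}
They vanish on open sets where $(g,v)=(\delta,y)$, and
\begin{gather*}
|V|+v^{-1}\big||\nabla v|-1\big|\leq C|x|^{-\tau-1},\qquad |Q|\leq C|x|^{-2\tau-2},\\
|V^\alpha-V_0^\alpha|\leq C|x|^{-2\tau-1},\qquad |V^y-V_0^y|\leq Cy^{-1}|x|^{-2\tau}.
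\end{gather*}
The constant $C$ depends only on $n$, $m$, $\tau$ and the constants in the decay of $e$ and $\omega$.
\end{proposition}

For the rest of this section let $m>0$, and put $m_*=\min\{m,1/2\}$. For $0\leq s\leq1$ and $0<t\leq t_0$, every smooth function $u$ of one variable satisfies
\begin{equation}\label{eq:1d}
(t+s)^mu(t)^2\leq C(t+s)^{m_*}\Big(\int_0^{t_0}u'(r)^2(r+s)^mdr+\int_{3t_0/4}^{t_0}u^2dr\Big),
\end{equation}
with $C=C(m,t_0)$. This follows from the Cauchy--Schwarz inequality, because
$$(t+s)^{m-m_*}\int_t^{t_0}(r+s)^{-m}dr\leq\int_0^{t_0}r^{-m_*}dr.$$
Apply \eqref{eq:1d} with $s=0$ along the gradient lines of $v$ near $\Sigma$. Together with the ordinary Poincar\'e inequality, it gives the weighted Poincar\'e inequality
$$\int(u-a)^2v^m\leq C\int|\nabla u|^2v^m$$
on $\Omega_L$, and on $\Omega_L\setminus M_r$ in the model. Here $a$ is the weighted mean of $u$ over any fixed set of positive measure. Finally, since $N>1$, Hardy's inequality along rays gives, for $\lambda\geq2r_0$,
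\begin{equation}\label{eq:hardy}
\int_{r_0<|x|<\lambda}\frac{\varphi^2}{|x|^2}\,y^mdx\leq C\int_{r_0<|x|<\lambda}|\nabla\varphi|^2y^mdx+\frac{C}{\lambda^2}\int_{\lambda/2<|x|<\lambda}\varphi^2y^mdx .
\end{equation}

\section{The mass as a geometric invariant}\label{sec:inv}

In this section we prove Theorem \ref{thm:inv}.

\medskip\noindent\emph{Existence.} In the admissible case, $y^mV^y\to0$ as $y\to0$. This is clear for $m>0$. For $m<0$, the right-hand side of \eqref{eq:div} is $(my^{m-1}V^y+O(y^m))dx$, so integrability forces $V^y=0$ on $\Sigma$. Since $Rv^m$ and $Qy^m$ are integrable, the divergence theorem shows that the flux of $y^mV$ through $\{|x|=r\}$ converges as $r\to\infty$. This flux differs from \eqref{eq:flux} by $O(r^{N-1-2\tau})$, so $\m$ exists. We also obtain
\begin{equation}\label{eq:weak}
\int_M\varphi R\,v^m=\int\big(-\langle V,\nabla\varphi\rangle+Q\varphi\big)y^mdx
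\end{equation}
for smooth $\varphi$ with compact support in the region where $|x|$ is large.

In the asymptotically Schwarzschild case, the leading terms of $(e,\omega)$ give $V_0=-N\nabla(a|x|^{1-N})$. The error terms contribute $O(r^{\epsilon-1})$ to \eqref{eq:flux}. This gives the value of $\m$ in (b).

\medskip\noindent\emph{Invariance.} We average the flux, as in \cite{BG}. Let $\varphi$ be smooth and even in $y$, with $\nabla\varphi$ compactly supported in the end. Integration by parts gives
\begin{equation}\label{eq:I}
I(\varphi):=-\int\langle V_0,\nabla\varphi\rangle y^mdx=\int\big(\langle e,\nabla^2\varphi\rangle-\tr e\,\Delta_m\varphi-2m\omega\,\Delta_{m-1}\varphi\big)y^mdx .
\end{equation}
There is no boundary term because $\partial_y\varphi=O(y)$. For the same reason, the coefficients of $e$ and $\omega$ in the last integral are bounded by $C\sup|\nabla^2\varphi|$. By \eqref{eq:flux}, $I(\chi_\lambda)\to\m$ as $\lambda\to\infty$.

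\claim{1} If $Z$ is a vector field tangent to $\{y=0\}$ and $(e,\omega)=(L_Z\delta,Z_y/y)$, then $I(\varphi)=0$.

\medskip
Indeed, in this case
$$
V_0^\alpha=\partial_\beta(\partial_\beta Z_\alpha-\partial_\alpha Z_\beta)-2y^{-m}\partial_y(y^m\partial_\alpha Z_y),\qquad V_0^y=2\partial_\alpha\partial_\alpha Z_y .
$$
After one integration by parts, the first term contributes zero by skew-symmetry and the other two cancel. The boundary term vanishes because $y^m\partial_\alpha Z_y=O(y^{m+1})$.

Now let $\widetilde x=\Phi(x)$ be a second chart, with data $\widetilde e$, $\widetilde\omega$ and functional $\widetilde I$. We may take a common order $\tau>(N-1)/2$ with $\tau\neq1$.

\claim{2} After a rotation of $\widetilde x'$, there is $b\in\R^n\times\{0\}$ such that $I(\chi_\lambda)=\widetilde I(\chi_\lambda(\cdot-b))+o(1)$.

\medskip
Both $|x|$ and $|\widetilde x|$ are comparable to the distance from a fixed point, and $D\Phi$ is bounded. The transformation law of the Christoffel symbols then gives $\partial^2\Phi=O(|x|^{-\tau-1})$. Hence $D\Phi$ converges, at rate $|x|^{-\tau}$, to an orthogonal matrix preserving the half-space. Rotations of $\widetilde x'$ do not change \eqref{eq:flux}, so we may assume that this matrix is the identity. Then $\Phi(x)=x+b+Z$, where $Z=O'(|x|^{1-\tau})$, and both $b$ and $Z$ are tangent to the boundary. Comparing the two expressions for $g$ and for $v$, we find
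$$
e=\widetilde e(\cdot+b)+L_Z\delta+O(|x|^{-2\tau}),\qquad\omega=\widetilde\omega(\cdot+b)+Z_y/y+O(|x|^{-2\tau}).
$$
The errors contribute $O(\lambda^{N-1-2\tau})$ to the last integral in \eqref{eq:I}. Thus Claim 2 follows from Claim 1.

It remains to see that $\widetilde I(\varphi_\lambda)\to0$, where $\varphi_\lambda=\chi_\lambda(\cdot-b)-\chi_\lambda$. In case (a), Proposition \ref{prop:div} and \eqref{eq:weak} give
$$\widetilde I(\varphi_\lambda)=\int_M\varphi_\lambda Rv^m+O(\lambda^{N-1-2\tau})\to0.$$
In case (b) we have $\nabla^2\varphi_\lambda=O(\lambda^{-3})$, so \eqref{eq:I} gives $\widetilde I(\varphi_\lambda)=O(\lambda^{-1})$. This proves (a) and (b).

\medskip\noindent\emph{Sharpness.} As in \cite{DS}, pull back the model by $x\mapsto f(|x|)x/|x|$, where $f(r)=r+r^{1-\tau}$ for large $r$. Then $e_{\alpha y}=O(y)$, and
$$
\mathbb U_i\frac{x_i}{r}=\frac1r\Big(n\Big(f'-\frac fr\Big)^2+m(f'-1)^2\Big)=\big(n\tau^2+m(1-\tau)^2\big)r^{-2\tau-1}.
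$$
For $\tau=(N-1)/2$ and $m>0$ we get $\m=(n\tau^2+m(1-\tau)^2)\sigma_{n,m}>0$. This proves (c). \qed

\section{Compactly supported deformations}\label{sec:compact}

We use the following form of the spacetime positive energy theorem. It is contained in \cite{SY2} for $n=2$, in \cite{Ei} for $n\leq6$, and in \cite[Theorem 1.1]{BW2} for all $n\geq3$.

\begin{theorem}\label{thm:st}
Let $(W,\widetilde g)$ be a connected Riemannian manifold of dimension $n+1\geq3$. Suppose that the complement of a compact set is diffeomorphic to the exterior of a ball, where $\widetilde g=(1+\alpha|z|^{1-n})\delta+O(|z|^{-n})$, with the corresponding decay for all derivatives. Let $q$ be a compactly supported symmetric two-tensor, and set
$$\mu=\tfrac12\big(R_{\widetilde g}-|q|^2+(\tr q)^2\big),\qquad J=\dv q-d\tr q.$$
If $\mu>|J|$ everywhere, then $\alpha\geq0$.
\end{theorem}

\begin{lemma}\label{lem:spec}
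Let $(W^{n+1},\widehat g)$ be connected, and suppose that it is the union of a compact set and an end isometric to $\{|z|\geq r_1\}\subset\R^{n+1}$. Let $h$ be a Lipschitz function vanishing on this end, and let $D=W\setminus\{|z|>r_2\}$, where $r_2>r_1$. Then the lowest Neumann eigenvalue of the form
$$
\mathcal F_D(\psi)=\int_D\Big(4|\nabla\psi|^2+\big(R_{\widehat g}+h^2-2|\nabla h|\big)\psi^2\Big)
$$
is not positive.
\end{lemma}

\begin{proof}
Suppose that it is positive. Mollifying $h$ changes $P=R_{\widehat g}+h^2-2|\nabla h|$ by an arbitrarily small amount in every $L^p$, $p<\infty$. So, after increasing $r_1$ slightly, we may assume that $h$ is smooth. Choose a smooth $P'\leq P$, supported in the interior of $D$, with $P'<P$ on $W\setminus\{|z|>r_1\}$. Take it so close to $P$ that $-4\Delta+P'$ still has positive Neumann spectrum on $D$.

The functional $\int_W(4|\nabla\psi|^2+P'\psi^2)$ then has a positive minimizer $\psi_0$ among functions tending to $1$ at infinity. It solves $-4\Delta\psi_0+P'\psi_0=0$, so
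$$\psi_0=1+\beta|z|^{1-n}+O(|z|^{-n}).$$
The minimum value is positive and equals $-4(n-1)|\mathbb S^n|\beta$. Hence $\beta<0$.

Let $\phi$ be smooth and equal to $-|z|^{-n}$ on the end, where it is strictly superharmonic. For small $\varepsilon>0$, the function $\psi=\psi_0+\varepsilon\phi$ is positive and satisfies $-4\Delta\psi+P\psi>0$ on all of $W$. Put
$$
\widetilde g=\psi^{4/n}\widehat g,\qquad\widetilde h=\psi^{-2/n}h,\qquad q=\tfrac1n\widetilde h\,\widetilde g .
$$
Then $2\mu=R_{\widetilde g}+\frac{n+1}{n}\widetilde h^2$ and $J=-d\widetilde h$. Moreover,
\begin{align*}
\psi^{4/n}R_{\widetilde g}&=R_{\widehat g}-4\psi^{-1}\Delta\psi+\tfrac4n|\nabla\log\psi|^2,\\
\psi^{4/n}|J|_{\widetilde g}&\leq|\nabla h|+\tfrac2n|h||\nabla\log\psi|.
\end{align*}
Therefore
$$
2\psi^{4/n}(\mu-|J|_{\widetilde g})\geq P-4\psi^{-1}\Delta\psi+\tfrac1n\big(2|\nabla\log\psi|-|h|\big)^2>0 .
$$
Since $\alpha=4\beta/n<0$, this contradicts Theorem \ref{thm:st}.
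\end{proof}

For $m>0$ we define
$$
S=R+m\,\frac{(|\nabla v|-1)^2}{v^2}\geq R .
$$

\begin{proposition}\label{prop:compact}
Let $m>0$, and let $|\nabla v|=1$ on $\Sigma$. Suppose that $(g,v)=(\delta,y)$ outside $M_{L/4}$, and that $v\leq L/2$ on $M_{L/4}$. Then there is no $c>0$ such that
\begin{equation}\label{eq:coer}
\int_{\Omega_L}(4|\nabla u|^2+Su^2)v^m\geq c\int_{\Omega_L}(|\nabla u|^2+u^2)v^m\qquad\text{for all }u\in C^\infty(\Omega_L).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:coer} holds with some $c\in(0,4]$. We will contradict Lemma \ref{lem:spec}. The construction has a small parameter $s>0$ and a large parameter $\ell$. Constants $C$ are independent of both. We first make the weight non-degenerate. Put
$$
S_s=R_g-\frac{2m\Delta v}{v+s}+\frac{m(1-m)(|\nabla v|^2-1)+m(|\nabla v|-1)^2}{(v+s)^2}
$$
and $\|u\|_s^2=\int_{\Omega_L}(|\nabla u|^2+u^2)(v+s)^m$.

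\claim{1} For small $s$ we have $\int_{\Omega_L}(4|\nabla u|^2+S_su^2)(v+s)^m\geq\frac c2\|u\|_s^2$.

\medskip
Since $|\nabla v|-1=O(v)$, we have $|S_s|\leq C/(v+s)$ for all $s\in[0,1]$. Applying \eqref{eq:1d} along the gradient lines of $v$, we get, for small $\varepsilon$,
$$
\int_{\Omega_L\cap\{v<\varepsilon\}}u^2(v+s)^{m-1}\leq C(\varepsilon+s)^{m_*}\|u\|_s^2 .
$$
This also holds with $s=0$, and $\|u\|_0\leq\|u\|_s$. On $\{v\geq\varepsilon\}$ all coefficients converge uniformly as $s\to0$. Consequently,
$$
\int_{\Omega_L}\big(|S_s(v+s)^m-Sv^m|+|(v+s)^m-v^m|\big)u^2\leq o(1)\|u\|_s^2 .
$$
Claim 1 follows by adding to \eqref{eq:coer} the non-negative term $4\int_{\Omega_L}|\nabla u|^2((v+s)^m-v^m)$.

\medskip
We next construct $W$. Double $M$ along $\Sigma$, using the collar defined by $\nabla v/|\nabla v|^2$, so that the odd extension of $v$ is smooth. We call the double of $M_{L/2}$ the \emph{core}. Extend $g$ to any smooth metric on the double which is Euclidean outside the core.

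In $\R^{n+1}$ put $t=|z|-\ell$, and choose a maximal $4L$-separated set $\{p_j\}$ in the sphere $\{t=0\}$. Near $p_j$ use coordinates $(x',y)$, where $y=t$ and $x'$ are the normal coordinates at $p_j$ of the radial projection to the sphere. On the pairwise disjoint cylinders $\{|x'|\leq L,\ |y|\leq L\}$, the Euclidean metric has the form $dy^2+g_y$, with $g_y=\delta+O(1/\ell)$ in $C^2$. In each cylinder, replace $\{|x|\leq L/2\}$ by a copy of the core. On $\{L/2\leq|x|\leq3L/4\}$, interpolate between $\delta$ and $g_y$.

This gives a manifold $(W,\widehat g)$ with a Euclidean end. The function $t$ extends smoothly to $W$, as the odd extension of $v$ on each core. Put
$$W^-=\{t\leq0\},\qquad W^+=\{0\leq t\leq3L\},\qquad D=W^-\cup W^+.$$
Then $W^+$ contains disjoint copies $C_j$ of $\Omega_L$. On $C_j$ we have $t=v$; also $\widehat g=g$ in the core and $\widehat g=g+O(1/\ell)$ elsewhere. On $W^+$ outside the cores,
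\begin{equation}\label{eq:out}
|\nabla t|=1,\qquad|\Delta t|+|R_{\widehat g}|\leq C/\ell .
\end{equation}

Let $\eta$ be the continuous non-increasing function on $[0,\infty)$ which equals $m/(t+s)$ on $[0,L]$, is affine on $[L,2L]$, and vanishes on $[2L,\infty)$. Define $w(t)$ by $w'/w=\eta$ and $w(0)=s^m$. Thus $w=(t+s)^m$ on $[0,L]$. Set $h=\eta(\max\{t,0\})$. Given $\psi\in C^\infty(D)$, write $\psi=u\sqrt{w}$ on $W^+$, and put
$$
\mathcal N=\int_{W^+}|\nabla u|^2w+\sum_j\int_{C_j}u^2w .
$$

\claim{2} We have $\int_{W^+}u^2w\leq C\mathcal N$ and $\int_{t=0}\psi^2\leq Cs^{m_*}\mathcal N$.

\medskip
The spherical shell $T=\{3L/4\leq t\leq L\}$ misses the cores, and $w$ is comparable to $1$ on $\{t\geq3L/4\}$. The parts of $T$ lying over the balls $B_{4L}(p_j)$ cover $T$ with bounded overlap, and each meets $C_j$ in a set of definite volume. The Poincar\'e inequality on these parts gives $\int_Tu^2\leq C\mathcal N$.

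Every point of $W^+\setminus\bigcup C_j$ is joined to $T$ by a radial segment missing the cores. The first inequality follows by integrating along these segments, using \eqref{eq:1d} for $t\leq L$. The second follows from \eqref{eq:1d} with $t\to0$, applied along the same segments outside the $C_j$ and along the gradient lines of $v$ inside them.

\claim{3} For small $s$ and large $\ell$ we have
$$\mathcal F_{W^+}(\psi)\geq\Big(\frac c4-\frac{C}{s\ell}\Big)\mathcal N-\frac{2m}{s}\int_{t=0}\psi^2.$$

Expand $4|\nabla\psi|^2=w|2\nabla u+\eta u\nabla t|^2$ and integrate the cross term by parts. Since $|\nabla t|=1$ on $\{t=0\}$ and $\eta'\leq0$, we obtain
$$
\mathcal F_{W^+}(\psi)=\int_{W^+}(4|\nabla u|^2+\widehat Su^2)w-\frac{2m}s\int_{t=0}\psi^2,
$$
where
$$
\widehat S=R_{\widehat g}-2\eta\Delta t-(2\eta'+\eta^2)|\nabla t|^2+\eta^2+2\eta'|\nabla t| .
$$
In the cores $\eta=m/(v+s)$, and substitution gives $\widehat S=S_s$. Outside the cores, \eqref{eq:out} gives $|\widehat S|\leq C/(s\ell)$, while $S_s=0$ on $\Omega_L\setminus M_{L/2}$. Claim 3 now follows from Claim 1, applied on each $C_j$, and Claim 2.

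\claim{4} For small $s$ we have
$$\mathcal F_{W^-}(\psi)\geq\Big(\frac{2m}{s}-C\Big)\int_{t=0}\psi^2+\int_{W^-}\psi^2.$$

On $W^-$ the function $h=m/s$ is constant. Cutting off $\nabla t/|\nabla t|$ near $\{t=0\}$, we get a vector field $\xi$ on $W^-$ which is the outer unit normal on the boundary. It satisfies $|\xi|\leq1$ and $|\dv\xi|+|R_{\widehat g}|\leq C_0$, with $C_0$ independent of $s$ and $\ell$. For $k>0$, the divergence theorem applied to $\psi^2\xi$ gives
$$
2k\int_{t=0}\psi^2\leq\int_{W^-}\big(4|\nabla\psi|^2+(k^2+2C_0k)\psi^2\big).
$$
Take $k=h-C_0-1$. For small $s$ we have $k>0$ and $k^2+2C_0k\leq(h-1)^2\leq h^2+R_{\widehat g}-1$. This proves Claim 4.

\medskip
Adding Claims 3 and 4, the terms of order $1/s$ on $\{t=0\}$ cancel. By Claim 2,
$$
\mathcal F_D(\psi)\geq\Big(\frac c4-Cs^{m_*}-\frac C{s\ell}\Big)\mathcal N+\int_{W^-}\psi^2 .
$$
Choose first $s$ small and then $\ell$ large. Using Claim 2 once more, we get $\mathcal F_D(\psi)\geq c'\int_D\psi^2$ for some $c'>0$. This contradicts Lemma \ref{lem:spec}.
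\end{proof}

\section{The positive mass theorem}\label{sec:pos}

Throughout this section, $m>0$ and the SMMS is admissible. By Proposition \ref{prop:div}, $S-R=O(|x|^{-2\tau-2})$. Thus $Sv^m$ is integrable, and \eqref{eq:weak} holds with $S$ in place of $R$ after $Q$ is modified by a term of the same order. For $\kappa>0$ define
$$
\Lambda_\kappa=\inf_{u-1\in C_c^\infty(M)}\int_M(\kappa|\nabla u|^2+Su^2)v^m .
$$

\begin{proposition}\label{prop:ineq}
If $S\geq0$ outside a compact set, then $\m\geq\Lambda_\kappa$ for all $0<\kappa<4$.
\end{proposition}

\begin{proof}
Suppose that $\m<\Lambda_\kappa$. For large $\lambda$, modify $(g,v)$ in the end by setting
$$
g_\lambda=\delta+\chi_\lambda e,\qquad v_\lambda=\frac{1+\chi_\lambda\theta}{|\nabla y|_{g_\lambda}}\,y .
$$
This pair equals $(g,v)$ on $M_\lambda$ and $(\delta,y)$ outside $M_{2\lambda}$. It satisfies $|\nabla v_\lambda|_{g_\lambda}=1$ on $\Sigma$, and it is asymptotically flat of order $\tau$ uniformly in $\lambda$. Hence the hypotheses of Proposition \ref{prop:compact} hold with $L=8\lambda$. We denote by $S_\lambda$, $V_\lambda$ and $Q_\lambda$ the associated quantities.

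Let $u\in C^\infty(\Omega_L)$, and put $\mathcal A=\Omega_L\setminus M_{\lambda/2}$. Let $a$ be the mean of $u$ over $\mathcal A$ with respect to $y^mdx$, and let $\mathcal D=\int_{\Omega_L}|\nabla u|^2v_\lambda^m$, computed with $g_\lambda$. By scaling the Poincar\'e inequality,
\begin{equation}\label{eq:poin}
\int_{\mathcal A}(u-a)^2y^mdx\leq C\lambda^2\mathcal D,\qquad\int_{\mathcal A}u^2y^mdx\leq C(\lambda^{N+1}a^2+\lambda^2\mathcal D).
\end{equation}
Set $\zeta=\chi_{\lambda/2}$. Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform in $u$.

\claim{1} We have $\int_{\Omega_L}(1-\zeta)S_\lambda u^2v_\lambda^m=-\m a^2+o(1)(a^2+\mathcal D)$.

\medskip
Since $V_\lambda$ and $Q_\lambda$ vanish outside $M_{2\lambda}$, \eqref{eq:weak} shows that the left-hand side equals
$$
\int_{\mathcal A}\Big(\langle V,\nabla\zeta\rangle u^2-2(1-\zeta)u\langle V_\lambda,\nabla u\rangle+(1-\zeta)Q_\lambda u^2\Big)y^mdx .
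$$
We have $\int\langle V,\nabla\zeta\rangle y^mdx\to-\m$. By \eqref{eq:poin} and Proposition \ref{prop:div}, the error made in replacing $u^2$ by $a^2$ in the first term, together with the other two terms, is at most
$$
C\big(\lambda^{(N-1)/2-\tau}|a|\,\mathcal D^{1/2}+\lambda^{-\tau}\mathcal D+\lambda^{N-1-2\tau}a^2\big).
$$
Claim 1 follows because $\tau>(N-1)/2$.

\claim{2} We have $\kappa\mathcal D+\int_M\zeta Su^2v^m\geq\Lambda_\kappa a^2-o(1)(a^2+\mathcal D)$.

\medskip
By continuity we may assume $a\neq0$. Choose $0\leq\beta\leq1$ with $\beta=1$ on $M_{\sqrt\lambda}$, $\beta=0$ outside $M_{\lambda/2}$, and $|\nabla\beta|\leq C/(|x|\log\lambda)$. Put $\widetilde u=a+\beta(u-a)$. By \eqref{eq:hardy} and \eqref{eq:poin},
$$\int_M|\nabla\widetilde u|^2v^m\leq(1+o(1))\mathcal D.$$
Where $\beta<1$ we have $S\geq0$ and $\widetilde u^2\leq\beta u^2+(1-\beta)a^2$. Since $\beta\leq\zeta$ and $Sv^m$ is integrable,
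$$\int_MS\widetilde u^2v^m\leq\int_M\zeta Su^2v^m+o(1)a^2.$$
Claim 2 follows by using $\widetilde u/a$ in the definition of $\Lambda_\kappa$.

\medskip
The two claims give
$$
\int_{\Omega_L}(4|\nabla u|^2+S_\lambda u^2)v_\lambda^m\geq(4-\kappa-o(1))\mathcal D+(\Lambda_\kappa-\m-o(1))a^2 .
$$
Fix $\lambda$ so large that both coefficients are positive. The Poincar\'e inequality on $\Omega_L$ then yields \eqref{eq:coer} for $(g_\lambda,v_\lambda)$, contradicting Proposition \ref{prop:compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Since $S\geq R\geq0$, we have $\Lambda_\kappa\geq\frac\kappa4\Lambda_4$ for $\kappa<4$. Letting $\kappa\to4$ in Proposition \ref{prop:ineq} proves \eqref{eq:main}. The model has zero mass by Theorem \ref{thm:inv}.

Suppose that $\m=0$. By \eqref{eq:hardy} and the Poincar\'e inequality, for each compact set $K$,
\begin{equation}\label{eq:K}
\int_K\varphi^2v^m\leq C_K\int_M|\nabla\varphi|^2v^m\qquad\text{for all }\varphi\in C_c^\infty(M).
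\end{equation}
If $S$ were positive on a closed ball $K$, then \eqref{eq:K} and $1\leq2u^2+2(u-1)^2$ would give $\Lambda_4>0$. Hence $S\equiv0$, that is,
$$R\equiv0\qquad\text{and}\qquad|\nabla v|\equiv1.$$

Consider the variation $(g+t\dot g,v+t\dot v)$, where $\dot g$ and $\dot v$ have compact support in $M\setminus\Sigma$. For small $|t|$ it is admissible and has zero mass. Its curvature $S^{(t)}=tR^\bullet(\dot g,\dot v)+O(t^2)$ is supported in a fixed compact set, where $R^\bullet$ is the linearization of $R$. Write $u=1+\varphi$ in the definition of $\Lambda_1$ and use \eqref{eq:K}. Proposition \ref{prop:ineq} gives
$$
0\geq\Lambda_1^{(t)}\geq t\int_MR^\bullet(\dot g,\dot v)\,v^m-Ct^2 .
$$
Since $t$ has either sign, the integral vanishes. By \cite[Proposition A.1]{ALW}, this integral is
$$
\int_M\Big(\big\langle mv^{-1}\nabla^2v-\Ric_g,\dot g\big\rangle+2mv^{-3}\big(v\Delta v+(m-1)(|\nabla v|^2-1)\big)\dot v\Big)v^m .
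$$
Thus $\Ric_g=mv^{-1}\nabla^2v$ and $\Delta v=0$. As $|\nabla v|=1$, we have $\Ric_g(\nabla v,\nabla v)=0$, and Bochner's formula gives $\nabla^2v=0$.

It follows that $M$ is the Ricci-flat product $\Sigma\times[0,\infty)$, with $v$ the second coordinate. The manifold $\Sigma$ is connected, complete and Ricci-flat. Its metric is asymptotically Euclidean, so its asymptotic volume ratio is $1$. By the Bishop--Gromov theorem, $\Sigma=\R^n$.
\end{proof}

\section{The case of a negative parameter}\label{sec:neg}

In this section $-1<m<0$, and we prove Theorem \ref{thm:neg}. Rapid oscillations will create positive curvature; a related effect for the operators $-\Delta+cR_g$ appears in \cite{BD}.

For $g=e^{2a}\delta$ and $v=e^{a+\phi}y$, where $a$ and $\phi$ are functions, a direct computation gives
\begin{equation}\label{eq:conf}
\begin{aligned}
e^{2a}R={}&-2m\Delta\phi-m(m+1)\Big(|\nabla\phi|^2+\frac{2\partial_y\phi}{y}\Big)+m(1-m)\frac{1-e^{-2\phi}}{y^2}\\
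&-2N\big(\Delta_ma+m\langle\nabla\phi,\nabla a\rangle\big)-N(N-1)|\nabla a|^2 .
\end{aligned}
\end{equation}
If $\phi=0$ and $a=a_0=\frac2{N-1}\log U$, the right-hand side is
$$P_0=-\frac{4N}{N-1}\,\frac{\Delta_mU}{U}.$$

\begin{lemma}\label{lem:osc}
Let $U>0$ be smooth, and let $B$ be an open ball with closure in $\{y>0\}$. Suppose that $P_0\geq0$ outside $B$, and that $P_0>0$ in $B$ outside a compact subset of $B$. Then $(a,\phi)=(a_0,0)$ can be changed on a compact subset of $B$ so that $R>0$ on $B$.
\end{lemma}

\begin{proof}
Since $m<0$, there is $f\in C_c^\infty(B)$ with $P_0-\frac{mn}{2N}f^2>0$ on $B$. For large $k$ put
$$
\phi=\frac fk\sin kx_1,\qquad b=\frac1{k^2}\Big(\frac mNf\,\partial_1a_0\cos kx_1+\frac{mn}{16N^2}f^2\cos2kx_1\Big),
$$
and $a=a_0-\frac mN\phi+b$. The terms $\Delta\phi$ cancel in \eqref{eq:conf}. The functions $\phi$, $\partial_y\phi$ and $\nabla b$ are $O(1/k)$, so
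\begin{align*}
e^{2a}R&=P_0-\frac{mn}N|\nabla\phi|^2-2m\langle\nabla\phi,\nabla a_0\rangle-2N\Delta b+O(1/k)\\
&=P_0-\frac{mn}{2N}f^2+O(1/k).
\end{align*}
The error is supported in the compact set $\operatorname{supp}f$. The lemma follows by taking $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
We take $U=1-\varepsilon\Gamma$, where $\Gamma$ is bounded and $\varepsilon>0$ is small. Then $P_0$ has the sign of $\Delta_m\Gamma$. For a ball $B=B_\varrho(x_0)$ as in the lemma, let $\Gamma_B=\exp(-1/(\varrho^2-|x-x_0|^2))$ in $B$ and $\Gamma_B=0$ elsewhere. Then $\Delta_m\Gamma_B>0$ in $B$ near $\partial B$. Part (a) follows from Lemma \ref{lem:osc} with $\Gamma=\Gamma_B$.

For (b), let $\Gamma_0$ be a smooth radial function equal to $|x|^{1-N}$ for $|x|\geq1$. Then $\Delta_m\Gamma_0$ is bounded and supported in $\{|x|\leq1\}$. The function
$$\varsigma=2-|x'|^2+\frac{2n}{1+m}y^2$$
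satisfies $\Delta_m\varsigma=2n$. Let $\Psi$ be smooth and convex, vanishing on $(-\infty,0]$, with $\Psi'>0$ on $(0,\infty)$. Then $\Gamma_1=\chi(y)\Psi(\varsigma)$ has compact support. On $\{y\leq1\}$ it satisfies $\Delta_m\Gamma_1\geq2n\Psi'(\varsigma)\geq0$, and this lower bound is at least $2n\Psi'(1)$ on $\{|x|\leq1\}$.

For large $C$, therefore, $\Delta_m(\Gamma_0+C\Gamma_1)\geq0$ outside a compact subset of $\{y\geq1\}$. Choose $B$ containing this subset, with closure in $\{y>0\}$, and apply Lemma \ref{lem:osc} with $\Gamma=\Gamma_0+C\Gamma_1+\Gamma_B$.

The resulting curvature $R$ is non-negative, bounded and compactly supported. Near infinity $U=1-\varepsilon|x|^{1-N}$, so the SMMS is asymptotically Schwarzschild and
$$\m=-4N\varepsilon\,\sigma_{n,m}<0.$$
The rescaling $(g,v)\mapsto(c^2g,cv)$ multiplies the mass by $c^{N-1}$, so every negative value occurs.

Finally, we check the boundary conditions. Near $\Sigma$ we have $\phi=0$ and $a=a_0$, where $a_0$ is smooth and even in $y$, with $\partial^ja_0=O(|x|^{1-N-j})$. Thus $|\nabla v|^2=1+2y\partial_ya_0+y^2|\nabla a_0|_\delta^2$ equals $1$ on $\Sigma$. Moreover, $\mathcal H$ extends to a smooth odd function of $y$, and $|\mathcal H|\leq Cy(1+|x|)^{-N-1}$. Since $N+1>n$, both $\sup_{v=s}s^m|\mathcal H|$ and $\int_{v=s}s^m|\mathcal H|$ are $O(s^{1+m})$. This gives \eqref{eq:bc}.
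\end{proof}

\section{The fractional Yamabe problem}\label{sec:green}

Let $\Ric_{g_+}=-ng_+$, and let $\overline g=\rho^2g_+$ be smooth on $\overline X$, with $\overline g=d\rho^2+h_\rho$ near $\partial X$. Fix $0<\gamma<1$, and put $m=1-2\gamma$ and $k=(n-2\gamma)/2$. The extension operator of the fractional Yamabe problem is
\begin{equation}\label{eq:ext}
-\dv_{\overline g}(\rho^m\nabla U)+EU=\rho^{k-n-1}\big(-\Delta_{g_+}-k(n-k)\big)(\rho^kU).
\end{equation}
Here $E=O(\rho^m)$, because $\partial X$ is totally geodesic; see \cite[Sections 1 and 2]{KMW}. We denote the associated bilinear form by
$$\mathcal B(U,\varphi)=\int_X\big(\rho^m\langle\nabla U,\nabla\varphi\rangle_{\overline g}+EU\varphi\big)dvol_{\overline g}.$$

By a \emph{Green's function} with pole at $p\in\partial X$ we mean a function $G_p\in W^{1,1}(\overline X,\rho^m)$ such that
\begin{equation}\label{eq:G}
\mathcal B(G_p,\varphi)=c_*\varphi(p)\quad\text{for all }\varphi\in C^\infty(\overline X),\qquad c_*=(n-2\gamma)\sigma_{n,m}.
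\end{equation}
The constant $c_*$ makes $|x|^{2\gamma-n}$ the Green's function of the half-space, as in \eqref{eq:exp}. By approximation, \eqref{eq:G} also holds for Lipschitz $\varphi$. A positive Green's function exists when the fractional Yamabe constant is positive and $\lambda_1(-\Delta_{g_+})>n^2/4-\gamma^2$; see \cite[Proposition 1.5]{KMW}, and \cite{MN} for its behavior at the pole.

\begin{proof}[Proof of Theorem \ref{thm:green}]
We test $G_p$ against a radial solution transplanted from hyperbolic space. For $r>0$ define
$$
F(r)=\sum_{j\geq0}c_j(2\cosh r)^{-k-2j},\qquad c_0=1,\qquad c_j=\frac{(k+2j-2)(k+2j-1)}{j(j-\gamma)}\,c_{j-1}.
$$
The series converges, and the recursion is equivalent to
$$F''+n\coth r\,F'+k(n-k)F=0.$$
Since $\gamma<1$, all the $c_j$ are positive, so $F>0$ and $F'<0$. For large $r$ we have $F(r)=e^{-kr}\Phi(e^{-2r})$, with $\Phi$ analytic and $\Phi(0)=1$. The equation has a regular singular point at $r=0$ with exponents $0$ and $1-n$. Hence $\kappa=|\mathbb S^n|\lim_{r\to0}r^n|F'(r)|$ exists and is finite.

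Fix $q\in X$, and let $d$ be the $g_+$-distance from $q$. By the Laplacian comparison theorem,
\begin{equation}\label{eq:mu}
\big(-\Delta_{g_+}-k(n-k)\big)F(d)=\kappa\delta_q-\mu_q,\qquad\mu_q=|F'(d)|\,(n\coth d-\Delta_{g_+}d)\geq0,
\end{equation}
in the sense of distributions. In particular, $\mu_q$ is a non-negative measure. Put $f=\rho^{-k}F(d)$.

\claim{1} Near $\partial X$, the function $f$ is Lipschitz with respect to $\overline g$, and $\partial_\rho f=O(\rho)$ almost everywhere.

\medskip
We argue as in \cite{DJ,LQS}. Fix a collar $\{\rho\leq\rho_0\}$ not containing $q$. In it,
$$\nabla^2_{g_+}(-\log\rho)=\rho^{-2}\big(h_\rho-\tfrac\rho2\partial_\rho h_\rho\big).$$
Consider a unit speed minimizing geodesic from $q$ to a point of the collar, after its last passage through $\{\rho=\rho_0\}$. Along it, $\xi=-\dot\rho/\rho$ is initially non-negative and satisfies $\dot\xi=(1-\xi^2)(1+O(\rho))$. For small $\rho_0$, therefore, $\xi\geq0$ throughout. Either $\xi\equiv1$, or the derivative of $\log\big((1-\xi^2)/\rho^2\big)$ is $O(\rho\xi)=O(|\dot\rho|)$. In both cases $1-\xi^2\leq C\rho^2$.

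Thus, wherever $d$ is differentiable, its tangential gradient is bounded with respect to $\overline g$, and $\rho\,\partial_\rho d=-1+O(\rho^2)$. So $D=d+\log\rho$ is Lipschitz, with $\partial_\rho D=O(\rho)$. Claim 1 follows from the formula $f=e^{-kD}\Phi(\rho^2e^{-2D})$.

\claim{2} We have $c_*f(p)=\kappa\,\rho(q)^kG_p(q)-\int_X\rho^kG_p\,d\mu_q$.

\medskip
The function $f$ is the sum of a Lipschitz function and a $W^{1,1}$ function with compact support in $X$. Since $G_p$ is a smooth solution in $X$, \eqref{eq:G} gives $\mathcal B(G_p,f)=c_*f(p)$. Let $\zeta_\varepsilon=1-\chi(\rho/\varepsilon)$. For small $\varepsilon$, \eqref{eq:ext} and \eqref{eq:mu} give
$$
\mathcal B(\zeta_\varepsilon G_p,f)=\kappa\,\rho(q)^kG_p(q)-\int_X\zeta_\varepsilon\rho^kG_p\,d\mu_q .
$$
By Claim 1, the term on the left involving $\nabla\zeta_\varepsilon$ is at most $C\int_{\rho<2\varepsilon}\rho^mG_p\,dvol_{\overline g}$, which tends to zero. Claim 2 follows by letting $\varepsilon\to0$.

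\medskip
Now take $q=q_t$. Since $|\nabla\log\rho|_{g_+}=1$ near $\partial X$, the distance from $q_t$ to $q_{t'}$ is $\log(t/t')$ for $t'<t$. Hence $f(p)=t^{-k}$.

The same computation applies in the upper half-space model of hyperbolic space, where $G_p=|x|^{-2k}$ and $\mu_q=0$. There is no contribution from infinity, since $f$ and $G_p$ are both $O'(|x|^{1-N})$ there. This shows that $\kappa=c_*$. We arrive at the identity
\begin{equation}\label{eq:id}
G_p(q_t)-t^{2\gamma-n}=\frac{t^{-k}}{c_*}\int_X\rho^kG_p\,d\mu_{q_t}\ \geq\ 0 .
\end{equation}
For hyperbolic space the right-hand side vanishes.

Conversely, suppose that the right-hand side tends to zero along a sequence $t\to0$. The functions $d_{g_+}(q_t,\cdot)+\log t$ converge locally uniformly to a Busemann function $b$, and $t^{-k}|F'(d)|\to ke^{-kb}>0$ locally uniformly. Since $G_p>0$, the measures $n\coth d-\Delta_{g_+}d$ tend to zero on compact sets. Thus $\Delta_{g_+}b=n$.

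It follows that $b$ is smooth, with $|\nabla b|=1$. Bochner's formula gives $|\nabla^2b|^2=n$, and hence $\nabla^2b=g_+-db^2$. Therefore
$$(X,g_+)=(\R\times Y,\ db^2+e^{2b}g_Y)$$
for a complete manifold $(Y,g_Y)$. A conformally compact manifold has bounded curvature and positive injectivity radius. Letting $b\to-\infty$, the first property shows that $Y$ is flat, and the second that $Y$ is simply connected. So $(X,g_+)$ is hyperbolic space.

Finally, $d_{\overline g}(q_t,p)=t$, so under \eqref{eq:exp} the left-hand side of \eqref{eq:id} converges to $A$.
\end{proof}

\appendix
\section{Appendix}

Here we prove Proposition \ref{prop:div}. Let $\nu=\nabla y/|\nabla y|$. Denote by $\pi$, $H=\dv\nu$ and $R_T$ the second fundamental form, the mean curvature and the scalar curvature of the level sets of $y$. Put
$$
B=\nabla_\nu\nu-H\nu,\qquad Y=\frac{\nabla v-\nu}{v}=\frac\theta v\,\nu+\frac{\nabla\omega}{1+\omega}.
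$$
Since $\theta=O'(|x|^{-\tau})$ vanishes on $\Sigma$, the quotient $\theta/y$ is smooth and is $O(|x|^{-\tau-1})$. Hence the same is true of $Y$. Note also that $\big||\nabla v|-1\big|\leq v|Y|$.

The Gauss equation and the identity $\dv B=\Ric(\nu,\nu)+|\pi|^2-H^2$ give
$$R_g=R_T+H^2-|\pi|^2+2\dv B.$$
Expanding $\dv(v^mY)$ and $|Y|^2$, we find
$$
Rv^m=R_gv^m-2m\dv(v^mY)-2mv^{m-1}H+m(m-1)v^m|Y|^2 .
$$
Since $\langle B,\nabla v\rangle+H=v\langle B,Y\rangle$, these two formulas combine to
\begin{equation}\label{eq:app}
Rv^m=2\dv\big(v^m(B-mY)\big)+v^m\big(R_T+H^2-|\pi|^2-2m\langle B,Y\rangle+m(m-1)|Y|^2\big).
\end{equation}

Let $\overline g_{\alpha\beta}=g_{\alpha\beta}$ be the induced metric on the level sets. Then $R_T=\partial_\alpha T^\alpha+O(|\partial g|^2)$, where
$$T^\alpha=\overline g^{\alpha\beta}\overline g^{\mu\lambda}(\partial_\mu\overline g_{\lambda\beta}-\partial_\beta\overline g_{\mu\lambda}).$$
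Set $T^y=0$ and
$$
V=(1+\omega)^m\sqrt{\det g}\;(T+2B-2mY).
$$
The tangential derivatives $\partial_\alpha$ commute with $y^m$. Thus \eqref{eq:app} takes the form \eqref{eq:div}, with $|Q|\leq C(|\partial e|+|\partial\omega|+|Y|)^2$.

It remains to compare $V$ with $V_0$. Up to errors $O(|x|^{-2\tau-1})$, we have
\begin{gather*}
T^\alpha=\partial_\beta e_{\alpha\beta}-\partial_\alpha e_{\beta\beta},\qquad B^\alpha=-\tfrac12\partial_\alpha e_{yy},\qquad B^y=\partial_\alpha e_{\alpha y}-\tfrac12\partial_ye_{\alpha\alpha},\\
Y^\alpha=\partial_\alpha\omega,\qquad Y^y=\theta/y+\partial_y\omega .
\end{gather*}
Since $\theta=\omega-\frac12e_{yy}+O(|x|^{-2\tau})$, the stated estimates for $V-V_0$ follow. \qed

\end{document}
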